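# Exact ground states of mobile S=1/2 holes in an S=1 valence bond solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penc and Shiba obtained the bands of one $s=1/2$ hole in the $s=1$ VBS chain to first order in the hopping. We find exact many-hole ground states of their model on two lines of couplings, for any ratio of the hopping to the Haldane gap. On the first line the lowest doublet band is exactly flat, and we classify all ground states up to half doping. Near this line the first-order dispersion holds with an error bound that survives at infinite hopping. On the second line we construct ground states at every doping, and show that all ground states of $N\ge3$ holes have $S\ge 3N/2-2$. This line borders an open region of complete phase separation. For small hopping we also obtain the $S=3$ two-hole bound states in closed form.

---

Calcium doping of the Haldane gap [1] compound Y$_2$BaNiO$_5$ puts $s=1/2$ holes on the oxygens that link the $s=1$ Ni spins, and neutron scattering then finds magnetic states below the gap [2]. Penc and Shiba [3] proposed a model in which these holes move. Keeping only the ground states of the Ni segments between the holes, they found one quartet and two doublet bands. Their calculation applies to a single hole whose couplings are much smaller than the gap. They left open whether two holes bind, and what happens at finite doping.

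Later work on mobile holes has been largely numerical. It includes the spin dynamics of small clusters [4,5], evidence for ferromagnetism and phase separation in related Ni chain models [6], and density matrix renormalization group studies of two-orbital chains [7].

Exact results are known for some neighboring problems. Spinless vacancies can move through a valence bond solid (VBS) without disturbing it [8]. There is an integrable $s=1$ chain with $s=1/2$ carriers, but its undoped limit is gapless [9]. One hole in the $U=\infty$ sawtooth Hubbard chain has exact valence bond ground states, including strictly localized ones [10]. We know of no exact solution at finite doping for mobile holes whose spins are coupled to a Haldane gapped host. Here we give such solutions, without adding any term to the Hamiltonian of Ref. [3].

We take a ring of $L$ Ni spins, with $L\ge6$ even, and $1\le N<L$ holes. The doping is $x=N/L$. The two-component fermions $f_{i+1/2}$ live on the O sites, and double occupancy is forbidden. Up to a constant, the VBS version of the model is

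$$
\begin{aligned}
H={}&H_0+2J_1\sum_i n_{i+1/2}P_{i,i+1}+J'\sum_{i,\pm}f^\dagger_{i\pm1/2}\,({\bf S}_i\cdot\boldsymbol\tau)\,f_{i\pm1/2}\\
&+\sum_i\left[f^\dagger_{i+1/2}\,(t+\tilde J\,{\bf S}_i\cdot\boldsymbol\tau)\,f_{i-1/2}+{\rm h.c.}\right],\\
H_0={}&2J\sum_i(1-n_{i+1/2})P_{i,i+1}.
\end{aligned}\tag{1}
$$

Here $J>0$, the $\boldsymbol\tau$ are Pauli matrices, and $P_{i,i+1}$ projects two Ni spins on total spin 2. A gauge transformation reverses the signs of $t$ and $\tilde J$ together, so we take $t>0$. The open VBS chain has four ground states, and above them a gap bounded below by a length-independent $\Delta>0$ proportional to $J$ [11].

Projecting $H$ on the kernel of $H_0$ gives, for one hole, $J_1=0$ and $L\to\infty$, the bands of Ref. [3]:

$$
\begin{aligned}
\varepsilon_Q(k)&=-\tfrac23t\cos k+\tfrac43J',\\
\varepsilon_D^\pm(k)&=\tfrac23t\cos k-\tfrac43J'\pm\tfrac43\sqrt{3\tilde J^2\sin^2k+(t\cos k+J')^2}.
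\end{aligned}\tag{2}
$$

To go beyond this projection, let $p_i^s$ project a hole and the Ni spin $i$ on total spin $s$. Then ${\bf S}_i\cdot\boldsymbol\tau=p_i^{3/2}-2p_i^{1/2}$. The operators

$$
K_i^s=(f^\dagger_{i-1/2}+f^\dagger_{i+1/2})\,p_i^s\,(f_{i-1/2}+f_{i+1/2})
$$

are nonnegative, also after restriction to states without double occupancy. For $\tilde J=J'$ and $J_1=0$,

$$
H+2tN=H_0+\sum_i\left[(t+J')K_i^{3/2}+(t-2J')K_i^{1/2}\right].\tag{3}
$$

Only one channel remains on each of the two lines

$$
\begin{aligned}
\tilde J=J'&=t/2&&\text{(antiferromagnetic line)},\\
\tilde J=J'&=-t&&\text{(ferromagnetic line)}.
\end{aligned}
$$

On both, $E\ge-2tN$, with equality precisely for the states annihilated by $H_0$ and by all the remaining $K_i^s$. We call these states zero modes. They do not depend on $t/J$.

We write spin states as polynomials [12], representing $|s,s-r\rangle$ by $\binom{2s}{r}^{1/2}z^r$. A wave function then has degree at most two in each Ni variable $z_i$, and at most one in each hole variable $\sigma_j$. We need the following standard facts.

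1. The total raising operator is the sum of all derivatives. A homogeneous polynomial of degree $r$ that depends only on differences is therefore a highest weight state, with spin $r$ below the maximum.
2. $P_{i,i+1}\psi=0$ if and only if $\psi$ is divisible by the valence bond $v_i=z_{i+1}-z_i$.
3. For a hole and a Ni spin in the state $\psi=U_0(z)+\sigma U_1(z)$, the spin 3/2 component is obtained by setting $\sigma=z$. The spin 1/2 component is proportional to
$$C\psi=U_0'-2U_1+zU_1'.\tag{4}$$

*Antiferromagnetic line:* We determine all zero modes. For the moment we allow double occupancy and coefficients rational in the $z_i$. Define

$$
d_i^\pm=f_{i\pm1/2,\uparrow}+z_if_{i\pm1/2,\downarrow},\qquad
e_i^\pm=\frac{f^\dagger_{i\pm1/2,\downarrow}-z_{i\pm1}f^\dagger_{i\pm1/2,\uparrow}}{z_i-z_{i\pm1}}.
$$

They obey $\{d_i^\mu,e_j^\nu\}=\delta_{ij}\delta_{\mu\nu}$, so the $2L$ operators $e_i^\pm$ generate the whole Fock space.

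By fact 3, the condition $K_i^{3/2}\psi=0$ reads $(d_i^++d_i^-)\psi=0$. Take as generators the $e_i^-$ and

$$\theta_i=e_i^+-e_i^-.$$

Then $d_i^++d_i^-$ is the derivative with respect to $e_i^-$. A zero mode thus contains only the $\theta_i$:

$$
\psi=\sum_{|X|=N}c_X(z)\prod_{i\in X}\theta_i\,|0\rangle ,
$$

where $X$ runs over sets of Ni sites. On such states $d_i^\pm$ acts as $\pm\partial/\partial\theta_i$.

We now restore the constraints. Since

$$d_i^+d_{i+1}^-=v_i\,f_{i+1/2,\uparrow}f_{i+1/2,\downarrow},$$

the absence of double occupancy is equivalent to $c_X=0$ whenever $X$ contains two neighboring sites. For the remaining sets,

$$
c_X=\pm\langle0|\prod_{i\in X}d_i^{\mu_i}\,\psi\tag{5}
$$

for *every* choice of the signs $\mu_i$. Hence $c_X$ is a polynomial, of degree at most three in $z_i$ for $i\in X$ and at most two otherwise.

The right side of Eq. (5) involves only the configuration with holes at $i+\mu_i/2$. Any given O site has at most one neighbor in $X$, so the signs can be chosen to leave it empty. By fact 2, $c_X$ is therefore divisible by every $v_i$. The product of all the $v_i$ has degree two in each variable. The quotient is thus at most linear in each $z_i$ with $i\in X$, and independent of the others. It follows that $\psi$ is a combination of the states

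$$
|X,\chi\rangle=\prod_{j=1}^Lv_j\;\prod_{i\in X}\chi_i\,\theta_i\,|0\rangle,\qquad \chi_i=1\ \text{or}\ z_i,\tag{6}
$$

with no two sites of $X$ adjacent.

Conversely, each denominator in Eq. (6) cancels a different valence bond, namely the one on which its hole sits. These states are therefore polynomials of the allowed degrees and satisfy all the conditions. They are also linearly independent.

Thus, **for $N\le L/2$ and any $t/J$, the ground state energy is $-2tN$ and the states (6) are a complete basis of ground states.** Their number is

$$
2^N\frac{L}{L-N}\binom{L-N}{N}.\tag{7}
$$

For $N>L/2$ the energy is strictly above $-2tN$.

Each factor $\chi_i\theta_i$ creates a localized polaron. The hole resonates between the two sides of site $i$ and forms a singlet with the outer Ni neighbor, which leaves a free spin 1/2 at $i$. At $x=1/2$ the polarons form a crystal of period two. Solving the kinetic condition first and excluding double occupancy afterwards is the strategy used for flat-band Hubbard models, and hard-dimer counting is familiar from localized magnons [13]. Here the localized objects are composites of a hole and the VBS background.

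*Dispersion at large hopping:* For $N=1$, Eq. (6) gives one doublet at each $k$. On this line Eq. (2) becomes

$$
\varepsilon_D^-+2t=0,\qquad \varepsilon_D^++2t=\tfrac43t(2+\cos k),\qquad \varepsilon_Q+2t=\tfrac23t(4-\cos k).\tag{8}
$$

The lowest first-order band therefore receives no corrections at all.

To move off the line we need a gap, for which we use a variant of Kitaev's geometric lemma [14]. Let $A\ge0$ have kernel projector $\Pi$ and gap at least $\Delta_A$. Let $0\le B\le b$, and let the nonzero eigenvalues of $\Pi B\Pi$ be at least $g$. Then the nonzero eigenvalues of $A+B$ are at least

$$
\frac{\Delta_A\,g}{\Delta_A+b+g}.\tag{9}
$$

Indeed, let $\psi$ be a unit vector orthogonal to the common kernel, and put $\psi_\perp=(1-\Pi)\psi$. Then $\Delta_A\|\psi_\perp\|^2\le\langle A\rangle$, and

$$
\sqrt g\,\|\Pi\psi\|\le\|B^{1/2}\Pi\psi\|\le\langle B\rangle^{1/2}+\sqrt b\,\|\psi_\perp\|.
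$$

The Schwarz inequality gives $g\|\Pi\psi\|^2\le(1+b/\Delta_A)\langle A+B\rangle$. Adding $g\|\psi_\perp\|^2\le g\langle A\rangle/\Delta_A$ proves the bound.

For one hole take $A=H_0$ and $B=\frac32t\sum_iK_i^{3/2}$, so that $b=6t$. Equation (8) gives $g=4t/3$, up to exponentially small finite size terms which we omit. The gap above the flat band is then at least

$$
\gamma=\frac{4t\Delta}{3\Delta+22t}.\tag{10}
$$

For general couplings, the one-hole Hamiltonian differs from that on the line by an operator $W$ with

$$
\|W\|\le\delta=4|\tilde J-t/2|+3|J'-t/2|+2|J_1|.
$$

Suppose $\delta<\gamma/2$, and fix $k$ and $S^z=1/2$. On the complement of the flat-band state we have $H+2t\ge\gamma-\delta$. There is thus a single isolated doublet $E(k)\le-2t+\delta$. Eliminating the complement from its eigenvalue equation gives

$$E(k)+2t\ge\langle W\rangle-\frac{\delta^2}{\gamma-2\delta},$$

where the average is taken in the flat-band state. That state lies in the kernel of $H_0$, so the variational principle gives $E(k)\le\varepsilon_D^-(k)\le-2t+\langle W\rangle$. Therefore

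$$
0\le\varepsilon_D^-(k)-E(k)\le\frac{\delta^2}{\gamma-2\delta}.\tag{11}
$$

For $J_1\ne0$, $\varepsilon_D^-$ means the lower doublet of the projected Hamiltonian. The error was estimated in Ref. [3] to be of order $t^2/J$. Equation (11) shows that it is controlled by the distance from the line, even for $t/J\to\infty$, where $\gamma\to2\Delta/11$.

*Ferromagnetic line:* We call a group of spins *aligned* if its total spin is maximal, that is, if the state is symmetric in all its spin 1/2 constituents. Two aligned groups with a common member form an aligned group.

Let $\psi_Y$ be the spin wave function for the hole configuration $Y$, with the fermions ordered along the chain. A zero mode is characterized by three conditions:

- (a) $\psi_Y$ is divisible by $v_i$ for every empty O site $i+1/2$.
- (b) A Ni spin between two holes is aligned with both.
- (c) If $Y$ and $Y'$ differ by the hop of a hole across a Ni spin, these two spins are aligned in $\psi_Y+\psi_{Y'}$.

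For a hop across the boundary, (c) contains the relative fermion sign $(-1)^{N-1}$.

Put the holes at $i_j+1/2$, with $Y=\{i_1<\dots<i_N\}\subset\{1,\dots,L\}$, and take all their spins up. We claim that

$$
\psi_Y=\prod_{i\notin Y}v_i\times
\begin{cases}1,&N\text{ odd},\\[1mm] \sum_{j=1}^N(-1)^{j+i_j}v_{i_j},&N\text{ even}\end{cases}\tag{12}
$$

is a zero mode. Condition (a) is evident. For an up hole, Eq. (4) shows that alignment with $z_i$ means independence of $z_i$.

For odd $N$, condition (b) is immediate, and (c) follows from $v_{i-1}+v_i=z_{i+1}-z_{i-1}$.

For even $N$, adjacent holes enter the sum with equal signs, also across the boundary, so the same identity gives (b). In (c), the term of the hopping hole cancels between $Y$ and $Y'$, and the other terms behave as for odd $N$. When hole $N$ crosses the boundary, every other label $j$ increases by one, which compensates the fermion sign. Its own coefficient changes from $(-1)^{N+L}=1$ to $-(-1)^{1+1}=-1$, so it cancels as before.

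The states (12) are nonzero. Hence **the ground state energy is $-2tN$ for every $N$ and any $t/J$.** By fact 1, they have $S=3N/2$ for odd $N$ and $S=3N/2-1$ for even $N$.

To establish ferromagnetism we must also exclude zero modes of low spin. We start with a local observation. If $\sigma$ and $z$ are aligned, then $\psi=c(z)+(\sigma-z)c'(z)/3$ with $c$ at most cubic. If $\psi$ also vanishes at $z=z'$, where $z'$ is another Ni variable, then $c=(z-z')^2\ell(z)$. Thus

$$
\psi=\tfrac13(z-z')\left[2(\sigma-z')\ell(z)+(z-z')\ell(\sigma)\right].\tag{13}
$$

Here $\ell$ is at most linear in $z$. It is independent of $z'$, because $\psi$ is at most quadratic in $z'$. So the three spins form a doublet, described by $\ell$. Moreover,

$$
\text{if }\psi\text{ also vanishes at }z'=z''\text{ for a third Ni variable }z'',\text{ then }\psi=0.\tag{14}
$$

Now take any nonzero zero mode with $N\ge3$, and say that $Y$ *occurs* if $\psi_Y\ne0$. Let $Y$ occur, and let a hole hop across $z$ to the bond $(z,z')$, with the next bond $(z',z'')$ empty. Then the new configuration occurs too. Otherwise (a), (c) and (14) would give $\psi_Y=0$. We can therefore move a hole toward the next one until a single empty O site separates them.

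Let $m$ be the largest number of consecutive holes in any occurring configuration. We show that $m=N$.

Suppose first that $m=1$. Choose a hole, and bring its two neighbors up to it until each is one empty site away. Both hops of the middle hole then have zero amplitude. By (c), it is aligned with both its Ni neighbors $z''$ and $z$, so $\psi_Y$ is symmetric in $z''$ and $z$. The next bond $(z,z')$ is empty, so $\psi_Y$ vanishes at $z=z'$, and hence at $z''=z'$. By (14), $\psi_Y=0$, a contradiction.

Suppose next that $2\le m<N$, and put $M=m+1$. Take an occurring cluster of $m$ holes, and bring the nearest hole on its left to one empty site from it. This gives $M$ holes $\sigma_1,\dots,\sigma_M$ on the $M+1$ bonds between Ni sites that we relabel $z_0,\dots,z_{M+1}$. Keep all other holes fixed, and let $\psi_p$ be the amplitude with the bond $(z_p,z_{p+1})$ empty. Then

$$
\psi_1\ne0,\qquad\psi_0=\psi_M=0,\qquad C_p(\psi_{p-1}+\psi_p)=0\quad(1\le p\le M),\tag{15}
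$$

where $C_p$ is the operator (4) for $\sigma_p$ and $z_p$. The equation for $p=1$ shows that $(\sigma_1,z_1,z_2)$ form the doublet (13) in $\psi_1$. By (b), the group $(\sigma_2,z_3,\dots,z_M,\sigma_M)$ is aligned in $\psi_1$.

Consider the five spins $\sigma_1,z_1,z_2,\sigma_2,z_3$. In $\psi_1$ they lie in the representation $\frac12\otimes\frac32$. In $\psi_2$ they lie in $2\otimes\frac12\otimes\frac12$, since $(\sigma_1,z_1,\sigma_2)$ is aligned and $(z_2,z_3)$ carries a valence bond. Each representation contains spin 1 exactly once. At $\sigma_1=z_1=w$, the two highest weight states of spin 1 are

$$
\begin{aligned}
G_1&=(w-z_2)^2(3w-\sigma_2-2z_3),\\
G_2&=(z_3-z_2)\left[4(w-z_2)(w-z_3)+(\sigma_2-w)(2w-z_2-z_3)\right].
\end{aligned}
$$

Applying Eq. (4) and then setting $z_2=0$, we find

$$
C_2G_1=-4w(w-z_3),\qquad C_2G_2=-2(w+3z_3)(w-z_3).
$$

These are linearly independent, so the equation for $p=2$ forces both spin 1 components to vanish. In $\psi_1$ the doublet is therefore aligned with $(\sigma_2,z_3)$, and hence with the whole group. The $2M$ spins $\sigma_1,\dots,\sigma_M,z_1,\dots,z_M$ thus have total spin $3M/2-2$ in $\psi_1$.

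Equations (15), and condition (a) on the bonds $1\le p<M$, involve only these $2M$ spins and are rotationally invariant. We may therefore project all the $\psi_p$ on spin $3M/2-2$ and pass to a highest weight component with $\psi_1\ne0$, treating the other variables as constants. Then $\psi_p=(z_{p+1}-z_p)F_p$, with $F_p$ a linear form and $F_M=0$.

Let $a_p$ be the coefficient of $\sigma_1$ in $F_p$. For $p\ge2$, the terms of Eq. (15) proportional to $\sigma_1$ give $a_{p-1}=a_p$. Hence $a_1=a_M=0$. But Eq. (13) with constant $\ell$ gives $F_1\propto2\sigma_1+z_1-3z_2$, so $a_1\ne0$. This contradiction proves $m=N$.

Every zero mode therefore has a nonzero amplitude for a configuration in which all holes form one cluster. There the $N$ holes and the $N-1$ inner Ni spins are aligned, with spin $3N/2-1$. The valence bonds leave only one spin 1/2 at each end of the cluster. Applying this to a zero mode of definite total spin, we conclude that **every ground state with $N\ge3$ satisfies**

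$$
\tfrac32N-2\le S\le\tfrac32N.\tag{16}
$$

The chain is thus ferromagnetic at every doping $0<x<1$, with spin 3/2 per hole, however large $J$ is.

*Phase separation:* The ferromagnetic line borders an extended region in which the energy density can also be found. Assume

$$
J_1\le0,\qquad\eta\equiv-3J'-|t-2\tilde J|>0,\qquad|t+\tilde J|<\kappa\equiv\frac{\eta J}{20\eta+126J}.\tag{17}
$$

Let $R$ count the Ni sites with exactly one adjacent hole, which is twice the number of clusters.

Write $J'\,{\bf S}\cdot\boldsymbol\tau=J'+(|t-2\tilde J|+\eta)\,p^{1/2}$. The part proportional to $|t-2\tilde J|$ combines with the hopping in the spin 1/2 channel into a nonnegative operator. The hopping in the spin 3/2 channel is at least $-|t+\tilde J|R$. Hence

$$
H-2(J'+J_1)N\ge H_0+\eta\sum_{\rm holes}\left(p^{1/2}_{\rm left}+p^{1/2}_{\rm right}\right)-|t+\tilde J|R.
$$

To each cluster end we assign $A=\frac12\eta\,(p^{1/2}_{\rm left}+p^{1/2}_{\rm right})$ for its last hole, and $B=JP$ for the adjacent empty bond. No hole or bond is used more than twice.

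The sum of the two projectors has eigenvalues $0,\frac13,\frac23,\frac43,\frac53$, so $\Delta_A=\eta/6$. Its kernel is the Ni–O–Ni multiplet of total spin $T=5/2$. On this multiplet, the spin and quadrupole operators of one Ni are $2/5$ and $1/10$ of those of $\bf T$. If ${\bf S}'$ is the Ni spin across the empty bond, this gives

$$
\Pi P\Pi=\frac{2\lambda^2+21\lambda+55}{120},\qquad\lambda={\bf T}\cdot{\bf S}'=\tfrac52,\,-1,\,-\tfrac72 .
$$

The eigenvalues are $1$, $3/10$ and $1/20$. None vanishes, so Eq. (9) with $b=J$ and $g=J/20$ yields $A+B\ge\kappa$. Consequently

$$H-2(J'+J_1)N\ge(\kappa-|t+\tilde J|)\,R.$$

For an upper bound, take one cluster with all its holes and its $N+1$ Ni spins up, and put the remaining spins in an open VBS state. Its energy is at most $2(J'+J_1)N+4J$. Therefore **every ground state in the region (17) obeys**

$$
0\le E-2(J'+J_1)N\le4J,\qquad\langle R\rangle\le\frac{4J}{\kappa-|t+\tilde J|}.\tag{18}
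$$

As $L\to\infty$ the energy per site is exactly $2(J'+J_1)x$, and the mean number of clusters stays bounded.

On the plane $\tilde J=-t$, $J_1=0$, the region (17) is $J'<-t$, and this threshold is sharp. To see this, let $-t<J'\le0$. Transfer some holes from the cluster of the trial state into a spin-polarized Fermi sea of small density $\rho$ inside the VBS part. Their spin-dependent energy is odd under reversal of their polarization, so it is nonpositive for one of the two choices. Their kinetic energy per hole is $-2t\sin(\pi\rho)/(\pi\rho)$, which is below $2J'$ for small $\rho$. Thus $E-2J'N$ is negative and of order $L$. Since $H\ge2J'N-3tR$ here, $\langle R\rangle$ is also of order $L$. Complete phase separation therefore sets in exactly at $J'=-t$, for all $0<x<1$ and all $t/J$.

*Two-hole bound states:* We now return to the limit of Ref. [3], in which $H$ is projected on the kernel of $H_0$, and allow arbitrary ratios of $t,\tilde J,J'$ and $J_1$. In the sector $S^z=3N/2$ all holes are up, and a segment of $n$ Ni spins is in the state $v_1\cdots v_{n-1}$. Its end spin has $S^z=0$ with probability $\alpha_n^2$, and $S^z=1$ otherwise. The recursion of Ref. [3], $\alpha_n^{-2}=2+3\alpha_{n-1}^2$ with $\alpha_1=0$, is solved by

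$$
\alpha_n^2=\frac{1-q^{n-1}}{3(1-q^n)},\qquad q=-\tfrac13.
$$

A hop changes two segment lengths from $(l,n)$ to $(l+1,n-1)$. Conservation of $S^z$ in the untouched parts forces the transferred Ni spin to have $S^z=0$. Thus $\tilde J$ drops out, and the amplitude is $-t\alpha_{l+1}\alpha_n$. The averages of $P$ in the states $|11\rangle$, $|10\rangle$ and $|00\rangle$ are $1$, $\frac12$ and $\frac23$. A hole between the two segments therefore has the diagonal energy

$$
(J'+J_1)(2-\alpha_l^2-\alpha_n^2)+\tfrac43J_1\alpha_l^2\alpha_n^2.
$$

Consider two holes on the infinite chain, with separation $n\ge1$ and total momentum $|k|<\pi$. Put

$$u=2t\cos(k/2),\qquad V=-2J'-\tfrac{10}{9}J_1.$$

With the energy $\omega$ measured from the center of the two-quartet continuum $|\omega|\le2u/3$, the Schrödinger equation is

$$
\omega\psi_n=-\frac{u}{\sqrt3}\left(\alpha_{n+1}\psi_{n+1}+\alpha_n\psi_{n-1}\right)+V\left(\alpha_n^2-\tfrac13\right)\psi_n.
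$$

The substitution $\psi_n=\sqrt{1-q^n}\,\phi_n$ turns it into

$$
(1-q^n)\left[(3\omega+V)\phi_n+u\phi_{n+1}\right]=(1-q^{n-1})\left(V\phi_n-u\phi_{n-1}\right).
$$

This recurrence is of the $q$-Pollaczek type, and we use the generating function method known for those polynomials [15]. Outside the continuum write $3\omega=-u(\zeta+1/\zeta)$, with $\zeta$ real and $0<|\zeta|<1$. Then $\Phi(y)=\sum_{n\ge1}\phi_ny^{n-1}$ satisfies

$$
(1-\zeta y)(1-y/\zeta)\,\Phi(y)=h(y)\,\Phi(qy),
$$

where $h(y)=1-\left[q(\zeta+1/\zeta)+(1-q)V/u\right]y+qy^2$. Iteration gives

$$
\Phi(y)=\phi_1\prod_{\nu\ge0}\frac{h(q^\nu y)}{(1-\zeta q^\nu y)(1-q^\nu y/\zeta)}.
$$

A normalizable state cannot have a pole at $y=\zeta$, so $h(q^\nu\zeta)=0$ for some $\nu\ge0$. Conversely, this condition removes all the poles $y=\zeta q^{-j}$. Then $\Phi$ is analytic for $|y|<1/|\zeta|$, and $\psi_n$ decays exponentially. **The complete $S=3$ spectrum outside the continuum is therefore given by**

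$$
\omega=-\frac u3\left(\zeta+\frac1\zeta\right),\qquad
\frac{4V}{u}=\frac{3(-3)^\nu+1}{\zeta}+\left[1-(-3)^{-\nu}\right]\zeta,\tag{19}
$$

with $\nu=0,1,2,\dots$ and $0<|\zeta|<1$.

The right side of the second equation is monotonic for $0<\zeta<1$. A bound state below the continuum thus exists if and only if $V>u$ or $V<-5u/3$. For $V>u$ the level $\nu=0$ has binding energy $(V-u)^2/(3V)$. At $k=0$ and $J_1=0$, two quartet holes bind with $S=3$ precisely when $J'<-t$ or $J'>5t/3$, whatever the value of $\tilde J$. The first threshold coincides with the onset of phase separation found above.

These results have the following limits. They rely on the VBS form of the host, and we make no claim for the Heisenberg chain. The gap (10) is proved for one hole only. On the ferromagnetic line we have bounded the spin of all ground states, but have not counted them. Equation (19) holds to first order in the couplings divided by $J$, and does not cover pairs of lower spin. Equations (6), (7), (11), (12), (16) and (18) need no assumption on $t/J$.

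For Y$_{2-x}$Ca$_x$BaNiO$_5$, the estimates of Ref. [5] correspond to $J'\approx0.70$ eV, $|\tilde J|\approx0.77$ eV and $|t|\approx0.13$ eV, against $J\approx0.023$ eV. The relation $|\tilde J|=|J'|$ is nearly satisfied, but the compound lies on neither of our lines. The solutions do reach hopping amplitudes as large as these, and so provide exact tests for methods used in that regime. They also show that a moment of 3/2 per hole, the upper end of the range inferred from neutron scattering [2], can persist for fast holes at finite density.
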